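# Open–Closed Disc Amplitudes from the Boundary Ground Ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the disc amplitudes of 2D string theory on FZZT branes with any number of closed and open string tachyons, for generic momenta and at finite bulk and boundary cosmological constants. We extend the functional equation of the boundary ground ring to correlators with bulk insertions and show that it has a unique solution of moderate growth. The solution is the Born series of a difference operator in which the closed string couplings appear linearly. It gives the amplitude in one kinematic chamber as an iterated integral of quantum dilogarithms. In every other chamber the amplitude is a finite sum over trees built from these integrals.

## 1. Introduction

The disc amplitudes of 2D string theory are integrals of Liouville correlators over the positions of bulk and boundary punctures. The ground ring [1,2] replaces these integrals by recurrence relations. Bershadsky and Kutasov [3] used its boundary version to find the amplitudes of open and closed tachyons in the free field limit. Their results are residues of the full amplitudes at resonant momenta.

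After the solution of boundary Liouville theory [4–6], Kostov [7] extended the ring relations to finite cosmological constants. He obtained functional equations for correlators of boundary tachyons, in which the momenta and the boundary parameters are shifted together. Related equations were studied in [8–10].

Much less is known about amplitudes with both kinds of strings. One bulk and one boundary insertion give the structure constant of [6]. The first mixed amplitude with a modulus has two open strings and one closed string. It was evaluated numerically in [11], in the long string limit of the $c=1$ theory. We know of no analytic formula for it at generic momenta, or for any higher mixed amplitude.

In this paper we obtain all of them. The amplitudes are piecewise analytic in the momenta. In one chamber we derive a ring equation with bulk insertions, prove that it determines the amplitudes, and solve it. The result is (4.7). We then compute the discontinuities across the chamber walls and arrive at (5.3), which holds for all chiralities. The problem considered in [7] is the case with no bulk insertion.

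Several ingredients have antecedents. The contact term that turns a closed string into an open one was found in the free field limit in [3]. Tree expansions for closed strings alone appear in [12] and, to all genera, in [13]. The unperturbed difference operator is a form of the $q$-deformed Liouville Hamiltonian of [14,15], and our resolvent resembles that of [16]. The chain structure was suggested by the conformal welding of quantum discs [17], although welding is not used in the derivation.

We work at the level of rigour of the conformal bootstrap. The results taken from the literature are listed in Section 2.4 and Appendix A.

## 2. Some preliminaries

### 2.1. Tachyons

The world sheet is the upper half plane. It carries a Liouville field $\phi$ and a gaussian field $\chi$, with background charges $Q=1/b+b$ and $e_0=1/b-b$, where $0<b\le1$. The field $\chi$ obeys the Neumann condition and has no screening charges. As in [7], we write the cosmological constants as

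$$
\Lambda=M^2=\pi\gamma(b^2)\mu,\qquad z(s)=\frac{\pi\mu_B}{\Gamma(1-b^2)}=M\cosh\pi bs, \tag{2.1}
$$

with $\gamma(x)=\Gamma(x)/\Gamma(1-x)$. The case $b=1$ is reached as a limit at fixed $\Lambda$ and $z$.

Put $a(e)=b(2e+b)$. The boundary and bulk tachyons are

$$
\mathcal B_e=\frac{\Gamma(1-a(e))}{\pi}\,e^{ie\chi+(e+b)\phi},\qquad
\mathcal V_g=\frac{\gamma(1-a(g))}{\pi}\,e^{2ig\chi+2(g+b)\phi}. \tag{2.2}
$$

Tachyons of the opposite chirality differ from these by a Liouville reflection amplitude (Appendix A). It is therefore enough to consider (2.2) for all real charges.

### 2.2. The amplitudes

Insert $\mathcal B_{e_i}$ at $x_1<\dots<x_n$ and $\mathcal V_{g_j}$ at $w_1,\dots,w_l$. Let

$$
a_i=a(e_i),\qquad c_j=a(g_j),\qquad P_i=\tfrac12e_0-e_i,
$$
$$
E=\sum_ie_i+2\sum_jg_j,\qquad P=\tfrac12e_0-E,\qquad N=n+2l .
$$

We call $N$ the *weight*: a boundary point counts once and a bulk point twice. One more boundary tachyon, the *root*, sits at infinity:

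$$
\tfrac12\Gamma(2P/b)\,e^{i(e_0-E)\chi+(E+b)\phi}. \tag{2.3}
$$

The segments of the real line have parameters $s_1,\dots,s_{n+1}$, from left to right. The amplitude

$$
W_{n,l}(s_1,\dots,s_{n+1};e_1,\dots,e_n)
$$

is the integral of the correlator with $\prod dx_i\prod d^2w_j$, divided by translations and dilations. The gauge is fixed by inserting $\delta(\text{origin})\,\delta(\log\text{scale})$. The dependence on the $g_j$ is left implicit. We write $U$ for the same integral without the prefactors of (2.2) and (2.3).

For $N=1$ we set $U_{1,0}=2P\,d(P)$, where $d$ is the boundary reflection amplitude. Appendix B shows that this is the normalization required by the ring relations. Then

$$
W_{1,0}=D_P(s_1,s_2)=\Lambda^{P/b}\,\frac{\prod_{\pm,\pm}S_b\big(\frac Q2+P\pm\frac{is_1}2\pm\frac{is_2}2\big)}{S_b(Q+2P)} . \tag{2.4}
$$

### 2.3. Channels and chambers

A *channel* $I$ is a group of insertions, other than the root, that can be pinched off from the rest. There are two kinds.

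- An open channel is a proper subset of weight at least two whose boundary points are consecutive. If it has no boundary points, we also specify the segment to which it is attached. Its charge is $e_I=\sum_Ie_i+2\sum_Ig_j$, and its momentum is $P_I=e_0/2-e_I$.
- A closed channel is a set of at least two bulk points. Its charge is $g_I=\sum_Ig_j$, and its momentum is $P_I=e_0/2-g_I$.

The walls $P_I=0$ cut the space of real charges into chambers. In the *principal chamber* all $P_I$ are positive. We denote by $V_{n,l}$ the amplitude in this chamber, and also its meromorphic continuation.

### 2.4. Input from Liouville theory

**(a) Functional integral [18].** Let every Liouville charge be less than $Q/2$, and let their sum, with bulk charges counted twice, exceed $Q$. Let $\operatorname{Re}\mu_B\ge0$ on every segment. Then the correlator is the free field correlator times a convergent functional integral $Z$.

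The function $Z$ is holomorphic in the $\mu_B$. It is bounded by its value at $\mu_B=0$, and hence uniformly in the $\mu_B$ and in the positions on the disc. It remains continuous when operators of total charge less than $Q/2$ collide. We normalize the correlators so that the pole at total charge $Q$ has unit residue.

**(b) The degenerate field [4,19].** The boundary operator $e^{-b\phi/2}$ obeys the second order BPZ equation when the parameters on its two sides are $s$ and $s'=s\pm ib$. For $y<x_1$ and $\beta=e_1+b$ its OPE is

$$
e^{-b\phi/2}(y)\,e^{\beta\phi}(x_1)=|y-x_1|^{b\beta}\big[e^{(\beta-b/2)\phi}\big]+C\,|y-x_1|^{b(Q-\beta)}\big[e^{(\beta+b/2)\phi}\big],
$$
$$
C=\frac{b^2}{\pi}\,\Gamma(a_1-1)\,\Gamma(1-a_1-b^2)\,\big[z(s\pm2iP_1)+z(s_2)\big]. \tag{2.5}
$$

The brackets denote conformal families.

**(c) Factorization [4,5,20].** In a bulk or boundary channel the correlator is an integral $\int_0^\infty dp/2\pi$ of a product of correlators with intermediate charges $Q/2\pm ip$, plus descendants. The structure constants are meromorphic in $b$ and in the charges. As usual, poles that cross the contour and power divergences of moduli integrals are treated by analytic continuation.

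**(d) The sphere [12].** Take $k\ge2$ operators $\mathcal V_{g_j}$ on the sphere. Add one more with Liouville part $e^{(Q-2P)\phi}$, where $P=e_0/2-\sum g_j$. When all channel momenta are positive, the amplitude is

$$
\frac{1}{\pi^2b}\,\gamma(1-2P/b)\,(-\partial_\Lambda)^{k-2}\Lambda^{2P/b-1}. \tag{2.6}
$$

## 3. The boundary ground ring in the presence of closed strings

### 3.1. A domain of convergence

To control the contact terms, we first work in the open domain

$$
b<\frac1{2N},\qquad e_i,\,g_j>Nb,\qquad 0<P<\frac{(N-1)b}{2}. \tag{3.1}
$$

For $N\ge2$ it is non-empty and lies in the principal chamber.

The total Liouville charge is $Q-2P+(N-1)b$, which exceeds $Q$. A proper group of insertions has Liouville charge less than $Q/2$. So (a) applies, including at all collisions.

Let $\xi$ run over the $N$ points $x_i,w_j,\bar w_j$, and let $a_\xi$ be $a_i$ or $c_j$ accordingly. The product of the two free field correlators is

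$$
\prod_{\xi<\xi'}|\xi-\xi'|^{-a_\xi-a_{\xi'}} .
$$

In (3.1) every proper group $I$ has $a_I=\sum_{\xi\in I}a_\xi<1$, so this product is integrable. Therefore $V_{n,l}$ is holomorphic and bounded in the strips $|\operatorname{Im}s_i|\le b$.

### 3.2. The functional equation

Insert $e^{-b\phi/2}e^{ib\chi/2}$ at a point $y$ of the first segment. This is the exponential part of the ring generator $A_-$ of [3,7]. The boundary parameter is $s$ to the left of $y$ and $s'=s\pm ib$ to the right. In the root we replace $E$ by $E+b/2$.

The Liouville correlator $\mathcal G$ and the matter correlator $\mathcal M$ satisfy

$$
\Big[\frac{\partial_y^2}{b^2}+\sum_\xi\Big(\frac{\Delta_\xi}{(y-\xi)^2}+\frac{\partial_\xi}{y-\xi}\Big)\Big]\mathcal G=0,\qquad
\Big[-\frac{\partial_y^2}{b^2}+\sum_\xi\Big(\frac{1-\Delta_\xi}{(y-\xi)^2}+\frac{\partial_\xi}{y-\xi}\Big)\Big]\mathcal M=0,
$$

where $\Delta_\xi$ are the Liouville dimensions. Multiply the first equation by $\mathcal M$ and the second by $\mathcal G$, and add. With $\Omega=\mathcal G\mathcal M$ this gives

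$$
\partial_yJ_y+\sum_\xi\partial_\xi J_\xi=0,\qquad
J_y=\frac{\mathcal M\partial_y\mathcal G-\mathcal G\partial_y\mathcal M}{b^2},\qquad J_\xi=\frac{\Omega}{y-\xi}. \tag{3.2}
$$

The flux of $J$ is invariant under translations and dilations. Its total through the boundary of the moduli space therefore vanishes. Appendix B shows that only four kinds of face contribute:

| Face | Outward flux |
|---|---|
| $y\to-\infty$ | $\frac{2P-b}{b}\,U(s',s_2,\dots;e_1,\dots)$ |
| $y\to x_1$ | $-\frac{2P_1}{b}\,C\,U(s,s_2,\dots;e_1+\frac b2,\dots)$ |
| $y,x_1,x_2$ collide | $-\frac{\Gamma(a_1)\Gamma(1-a_1-a_2)}{\Gamma(1-a_2)}\,U(s,s_3,\dots;e_1+e_2+\frac b2,\dots)$ |
| $y,w_j$ collide | $-\frac{\pi\Gamma(1-2c_j)}{\Gamma(1-c_j)^2}\,U^{[j]}(s,s',s_2,\dots;2g_j+\frac b2,e_1,\dots)$ |

The superscript $[j]$ means that the $j$-th bulk tachyon is removed. Restoring the prefactors, we find for $n\ge1$

$$
\begin{aligned}
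V_{n,l}(s',s_2,\dots;e_1,\dots)={}&\frac{1}{\sin\pi a_1}\,V_{n-1,l}\big(s,s_3,\dots;e_1+e_2+\tfrac b2,\dots\big)\\
&-\frac{z(s\pm2iP_1)+z(s_2)}{\sin\pi a_1}\,V_{n,l}\big(s,s_2,\dots;e_1+\tfrac b2,\dots\big)\\
&+\sum_j\sin\pi c_j\;V^{[j]}_{n+1,l-1}\big(s,s',s_2,\dots;2g_j+\tfrac b2,e_1,\dots\big).
\end{aligned}\tag{3.3}
$$

The first term is absent if $n=1$. For $n=0$ the point $y$ runs over the whole line, and both ends give a flux of the first kind:

$$
V_{0,l}(s')+V_{0,l}(s)=\sum_j\sin\pi c_j\;V^{[j]}_{1,l-1}\big(s,s';2g_j+\tfrac b2\big). \tag{3.4}
$$

For $l=0$, (3.3) is the first functional equation of [7], up to signs and normalization.

For $N\ge3$ the derivation holds in the part $P>b/2$ of (3.1). There, every amplitude in (3.3) and (3.4) lies in the domain (3.1) for its own weight. For $N=2$ there are no moduli integrals, and the equations hold as identities between meromorphic functions.

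### 3.3. Uniqueness

Let $\widetilde V_{n,l}$ be another solution, analytic in the charges, with $\widetilde V_{1,0}=D_P$. Assume that in the domain (3.1) it is holomorphic for $|\operatorname{Im}s_i|\le b$, and that

$$
\widetilde V_{n,l}=O\big(e^{\pi b|\operatorname{Re}s_1|}\big). \tag{3.5}
$$

We show by induction on $N$ that $\widetilde V=V$. All contact terms have weight $N-1$. Hence the difference $\delta=\widetilde V-V$ at weight $N$ solves the homogeneous equation.

Let $n\ge1$. The function $D_{P_1}(s,s_2)$ solves the same homogeneous equation, by (A.3). So

$$
\frac{\delta(s\pm ib;e_1)}{D_{P_1}(s\pm ib,s_2)}=\frac{\delta(s;e_1+b/2)}{D_{P_1-b/2}(s,s_2)} .
$$

The right side is the same for both signs. Thus $\delta/D_{P_1}$ has period $2ib$ in $s$.

For generic $P_1$ and real $s_2$, $D_{P_1}$ has no zeros in $|\operatorname{Im}s|\le b$, so the ratio is entire. Also $|D_{P_1}|$ grows as $e^{2\pi P_1|\operatorname{Re}s|}$, and $P_1>Nb$ in (3.1). The ratio therefore tends to zero at both ends of the strip, and vanishes by Liouville's theorem.

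For $n=0$ we have $\delta(s+ib)=-\delta(s)$. Then $\delta$ is a Laurent series in odd powers of $e^{\pi s/b}$, and (3.5) forces it to vanish. In both cases analyticity extends $\delta=0$ to all of (3.1).

## 4. Solution in the principal chamber

### 4.1. A difference operator

On functions of an auxiliary variable $t$, define

$$
u=e^{2\pi bt},\qquad (T_eh)(t)=e^{4\pi et+2\pi ie(e-e_0/2)}\,h(t+ie).
$$

These operators satisfy $T_eT_{e'}=T_{e+e'}$ and $T_eu=e^{2\pi ibe}uT_e$. The operator that solves the problem is

$$
2\mathbf H=u^{-1}+u^{1/2}\Big(\Lambda+T_{-b}+\sum_j\lambda_jT_{2g_j}\Big)u^{1/2}, \tag{4.1}
$$

where the $\lambda_j$ are formal couplings of the bulk tachyons. Let $H$ be its value at $\lambda=0$. Explicitly,

$$
2u\,(H+z)h(t)=(1+2zu+\Lambda u^2)\,h(t)-h(t-ib).
$$

In terms of the quantum dilogarithm $\Phi_b$, the equation $(H+z(s))f_s=0$ is solved by

$$
f_s(t)=\Phi_b\Big(t+t_0+\frac{ib+s}{2}\Big)\,\Phi_b\Big(t+t_0+\frac{ib-s}{2}\Big),\qquad e^{2\pi bt_0}=M. \tag{4.2}
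$$

An inverse of $H+z(s)$ is

$$
(R_sh)(t)=\frac{2}{ib}\,f_s(t)\int dt'\,\frac{u(t')\,h(t')}{f_s(t'-ib)}\;\frac{1}{1-e^{2\pi(t'-t)/b}} . \tag{4.3}
$$

The contour is horizontal, with $0<\operatorname{Im}(t'-t)<b$. To check this, write $R_sh=f_s\psi$. The equation becomes $\psi(t)-\psi(t-ib)=2uh/f_s(t-ib)$, and this difference is supplied by the residue at $t'=t$.

Let $\mathcal F$ consist of the functions $h$, holomorphic in a horizontal strip, that decay exponentially as $\operatorname{Re}t\to-\infty$ and for which $h/f_s$ grows more slowly than any exponential as $\operatorname{Re}t\to+\infty$. The strips are specified in Appendix C. There we show:

- $T_e$ with $e>0$ maps $f_s$ and $\mathcal F$ into $\mathcal F$;
- $R_s$ maps $\mathcal F$ and $u\mathcal F$ into $\mathcal F$;
- $H+z(s)$ is injective on $\mathcal F$.

Order by order in $\lambda$ we can then define

$$
\mathbf R_s=\sum_{k\ge0}\big[-R_s(\mathbf H-H)\big]^kR_s,\qquad \mathbf f_s=f_s-\mathbf R_s(\mathbf H-H)f_s . \tag{4.4}
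$$

They satisfy $(\mathbf H+z(s))\mathbf R_s=1$ and $(\mathbf H+z(s))\mathbf f_s=0$. Moreover, $\mathbf H+z(s)$ is injective on $\mathcal F$.

Finally, we introduce the functional

$$
\Pi[h]=\frac{b}{2i}\lim_{t\to-\infty}e^{-2\pi t/b}h(t),\qquad\text{so that}\qquad
\Pi[R_sh]=\int dt\,\frac{e^{-2\pi t/b}\,u\,h(t)}{f_s(t-ib)} . \tag{4.5}
$$

### 4.2. The amplitudes

We claim that

$$
\boxed{\;V_{n,l}=\Pi\Big[\prod_{j=1}^l\Big(-\frac{\partial}{\partial\lambda_j}\Big)\;\mathbf R_{s_{n+1}}T_{e_n}\mathbf R_{s_n}\cdots\mathbf R_{s_2}T_{e_1}\mathbf f_{s_1}\Big|_{\lambda=0}\Big].\;} \tag{4.6}
$$

To write this out, arrange the $K=n+l$ tachyons in a sequence. The boundary tachyons keep their order, and the bulk tachyons may stand anywhere. For the $r$-th entry set

$$
(k_r,\varepsilon_r,\nu_r)=(1,e_i,a_i)\quad\text{or}\quad(2,2g_j,2c_j).
$$

Let $f_{(r)}=f_{s_{i+1}}$, where $i$ is the number of boundary tachyons among the first $r$ entries. Then (4.6) reads

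$$
\begin{aligned}
V_{n,l}=\Big(\frac{2}{ib}\Big)^{K-1}\sum_{\text{sequences}}\int d^Kt\;e^{-2\pi t_K/b}
&\prod_{r=1}^{K}\frac{e^{\pi[2\nu_rt_r+i\varepsilon_r(\nu_r-1)]/b}}{k_r}\,\frac{f_{(r-1)}(t_r+i\varepsilon_r)}{f_{(r)}(t_r-ib)}\\
\times&\prod_{r=1}^{K-1}\frac{1}{1-e^{2\pi(t_r-t_{r+1}-i\varepsilon_{r+1})/b}} .
\end{aligned}\tag{4.7}
$$

The contours are horizontal and satisfy $0<\operatorname{Im}(t_r-t_{r+1})-\varepsilon_{r+1}<b$. For real $s_i$ they are placed so that the arguments of all the $f$'s lie in the strip $|\operatorname{Im}t+b/2|<Q/2$.

The integrals converge whenever such contours exist, all $\nu_r>0$ and $\sum\nu_r>1$. This includes the domain (3.1). It also includes $b=1$ with $N\ge2$, negative charges and $E>-1/2$. Elsewhere (4.7) is understood by meromorphic continuation.

### 4.3. Derivation

We verify the hypotheses of Section 3.3. Appendix A shows that (4.7) gives $D_P$ for $N=1$, and Appendix C proves the bound (3.5). It remains to check the functional equations.

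Put $q=e^{i\pi b^2}$, $m=Me^{\mp\pi bs}$ and $\omega=e^{i\pi a_1}$. Then

$$
2z(s)=m+\frac\Lambda m,\qquad 2z(s')=\frac mq+\frac{q\Lambda}m,\qquad -2z(s\pm2iP_1)=\omega m+\frac{\Lambda}{\omega m}.
$$

The ring generator is represented by

$$
L=iT_{b/2}(u^{-1}+m),\qquad (Lh)(t)=(1+qmu)\,h(t+ib/2).
$$

The shift relation of $\Phi_b$ gives $Lf_s=f_{s'}$.

Write $2\mathbf H=u^{-1}+u\varphi$ with $\varphi=\sum_g\lambda_g\,e^{2\pi ibg}T_{2g}$. The sum runs over the $g_j$, over $g=0$ with coefficient $\Lambda$, and over $g=-b/2$ with coefficient $1$. Since $\varphi$ commutes with every $T_e$,

$$
2\mathbf H\,T_{e_1+b/2}=T_{e_1+b/2}\,(\omega u^{-1}+\omega^{-1}u\varphi).
$$

This gives the first identity we need:

$$
\big(\mathbf H-z(s\pm2iP_1)\big)T_{e_1+b/2}=\sin\pi a_1\;T_{e_1}L+\omega^{-1}T_{e_1+b/2}\big(\mathbf H+z(s)\big). \tag{4.8}
$$

For the second, direct multiplication gives

$$
\begin{aligned}
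&\big(2z(s')+qu^{-1}+q^{-1}u\varphi\big)(u^{-1}+m)-(qu^{-1}+q^{-1}m)\big(2z(s)+u^{-1}+u\varphi\big)\\
&\qquad=(q-q^{-1})\Lambda+q^{-1}u\varphi u^{-1}-q\varphi\;=\;(q-q^{-1})\Lambda-2i\sum_g\lambda_g\sin\big(\pi a(g)\big)\,T_{2g}.
\end{aligned}
$$

The term $g=0$ cancels $(q-q^{-1})\Lambda$. The term $g=-b/2$ vanishes because $a(-b/2)=0$. Multiplying on the left by $\frac i2T_{b/2}$, we obtain

$$
\big(\mathbf H+z(s')\big)L=iT_{b/2}(qu^{-1}+q^{-1}m)\big(\mathbf H+z(s)\big)+\sum_j\lambda_j\sin\pi c_j\;T_{2g_j+b/2}. \tag{4.9}
$$

Apply (4.9) to $\mathbf f_s$. Since $L\mathbf f_s-\mathbf f_{s'}$ belongs to $\mathcal F$, injectivity gives

$$
L\mathbf f_s=\mathbf f_{s'}+\sum_j\lambda_j\sin\pi c_j\;\mathbf R_{s'}T_{2g_j+b/2}\,\mathbf f_s . \tag{4.10}
$$

As $\Pi[Lh]=-\Pi[h]$, this yields (3.4).

Next apply (4.8) to $\mathbf f_s$ and substitute (4.10). The result is

$$
\begin{aligned}
\mathbf R_{s_2}T_{e_1}\mathbf f_{s'}={}&\frac{1-[z(s\pm2iP_1)+z(s_2)]\,\mathbf R_{s_2}}{\sin\pi a_1}\;T_{e_1+b/2}\,\mathbf f_s\\
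&-\sum_j\lambda_j\sin\pi c_j\;\mathbf R_{s_2}T_{e_1}\mathbf R_{s'}T_{2g_j+b/2}\,\mathbf f_s ,
\end{aligned}\tag{4.11}
$$

because both sides lie in $\mathcal F$ and have the same image under $\mathbf H+z(s_2)$.

Now act with the rest of the chain in (4.6). For $n\ge2$, the term "$1$" produces $T_{e_2}T_{e_1+b/2}=T_{e_1+e_2+b/2}$. For $n=1$, it is annihilated by $\Pi$ (Appendix C). We obtain exactly (3.3).

By Section 3.3, formula (4.6) holds in the domain (3.1). By the meromorphy in (c), it holds throughout the principal chamber and for all $b\le1$.

## 5. Amplitudes for arbitrary momenta

### 5.1. Discontinuities

Let $b<1$, and let an open channel $I$ shrink to relative size $\rho$. A state of Liouville charge $Q/2+ip$ and level $k$ contributes $\rho^{\,p^2+P_I^2+k}\,d\rho/\rho$. After integration over $\rho$, the terms with $k\ge1$ and the discrete terms are meromorphic in real $P_I$. Level zero gives

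$$
\int_0^\infty\frac{dp}{2\pi}\,\frac{h(p)}{p^2+P_I^2}=\frac{h(iP_I)}{4|P_I|}+\text{analytic},
$$

where $h$ is even by the reflection relation. The functions valid on the two sides of the wall thus differ by $h(iP_I)/2P_I$.

At $p=\pm iP_I$ the intermediate state is on shell. So $h(iP_I)$ is the product of the complete amplitudes of the two components, with Liouville charges $Q/2\mp P_I$ at the node. We reflect the charge $Q/2+P_I$, so that the outer component carries $\mathcal B_{e_I}$ and the inner one carries a root. This costs a factor $1/d(P_I)$. Since $2P_I\,d(P_I)=U_{1,0}$,

$$
W\big|_{P_I>0}-W\big|_{P_I<0}=W_{\rm outer}\;\frac{1}{D_{P_I}}\;W_{\rm inner}. \tag{5.1}
$$

The arguments of $D_{P_I}$ are the boundary parameters on the two sides of the node. If several channels share a wall, they are mutually incompatible and their contributions add.

In a closed channel the integral over the plumbing parameter gives $\pi/(p^2+P_I^2)$. The same argument then holds with $2P\,d(P)$ replaced by $2P\,r(P)/\pi$, where $r$ is the bulk reflection amplitude. The outer component now carries $\mathcal V_{g_I}$. Multiplying (2.6) by $\pi^2/[2P\,\gamma(2bP)\,r(P)]$ and using (A.2), we find the vertex for a sphere with $k$ incoming lines:

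$$
\Sigma_k(P)=\Lambda^{-2P/b}\,(-\partial_\Lambda)^{k-1}\Lambda^{2P/b}. \tag{5.2}
$$

### 5.2. The sum over trees

A set $\mathcal T$ of compatible channels describes a tree of discs and spheres, planar in its open lines. These trees label the strata of the moduli space. Let $V_{\rm root}$ be the function (4.7) for the disc that contains the root. For each line $I$, consider the vertex at its end away from the root. If it is a disc, let $V_I$ be its function (4.7). If it is a sphere, let $k_I$ be its number of incoming lines. Then

$$
\boxed{\;W_{n,l}=\sum_{\mathcal T}\;V_{\rm root}\prod_{I\in\mathcal T\ \text{open}}\Big[-\theta(-P_I)\,\frac{V_I}{D_{P_I}}\Big]\prod_{I\in\mathcal T\ \text{closed}}\Big[-\theta(-P_I)\,\Sigma_{k_I}(P_I)\Big].\;} \tag{5.3}
$$

Here $\theta$ is the step function. Each line enters the vertex nearer to the root as a tachyon $\mathcal B_{e_I}$ or $\mathcal V_{g_I}$.

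To prove (5.3), we use induction on the number of moduli, for the disc and the sphere together. In the principal chamber only the empty set $\mathcal T$ contributes, and the formula holds by Section 4 and by (2.6).

When $P_I$ changes sign, the terms that are switched on are those containing $I$. Their sum factorizes into the tree sums for the inner and outer components. By the induction hypothesis these are the corresponding amplitudes. So both sides of (5.3) have the same discontinuity across every wall. Any chamber can be reached from the principal one by crossing walls one at a time, and (5.3) follows. The case $b=1$ follows by continuity.

## 6. Examples

### 6.1. One closed and one open string

After the shift $t\to t-ig$, formula (4.7) becomes

$$
V_{0,1}(s)=\frac12\int dt\;e^{2\pi(b-2P)t}\,\frac{f_s(t+ig)}{f_s(t-ig-ib)},\qquad P=\tfrac12e_0-2g. \tag{6.1}
$$

The region $t\to-\infty$ gives the pole $1/[4\pi(b-2P)]$.

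We can compare this with the world sheet. At the pole $a(g)=1/2$, and the free field correlator at $w=i$ equals $1/2$. The prefactors give $1/2\pi$ and the zero mode gives $1/(b-2P)$. The two results agree.

### 6.2. One closed and two open strings

This is the amplitude whose long string limit was studied in [11]. Its two channels share the momentum $P_I=e_0/2-2g$. Writing $D=D_{P_I}$, we get

$$
W_{1,1}=V_{1,1}-\theta(-P_I)\Big[\frac{V_{0,1}(s_1)}{D(s_1,s_1)}\,V_{2,0}(s_1,s_1,s_2;2g,e)+\frac{V_{0,1}(s_2)}{D(s_2,s_2)}\,V_{2,0}(s_1,s_2,s_2;e,2g)\Big]. \tag{6.2}
$$

Here $V_{1,1}$ is a sum of two double integrals. We give two checks.

First, $V_{1,1}$ has a pole at $P=b$, where $a_1+2c_1=1$. Its coefficient is obtained by setting all $f$'s equal to $1$. The two sequences give

$$
V_{1,1}\simeq\frac{1}{2b-2P}\;\frac{e^{i\pi a_1/2}+e^{-i\pi a_1/2}}{4\pi\sin\pi a_1}=\frac1{2b-2P}\;\frac{1}{4\pi\cos\pi c_1}.
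$$

The same value follows from the free field integral $\int_0^\pi(2\sin\vartheta)^{-2c_1}d\vartheta$ with the prefactors (2.2) and (2.3). The factor $1/\cos\pi c_1$ is the one found in [3].

Second, take $e=0$, so that $\mathcal B_e$ is the boundary cosmological operator and $P=P_I$. Put $z_i=z(s_i)$. Since $T_0=1$, formula (4.6) reduces to divided differences, for example

$$
V_{1,1}=\frac{V_{0,1}(s_1)-V_{0,1}(s_2)}{z_2-z_1}.
$$

For $P>0$ this is the required result. For $P<0$ the physical root is the reflected one, so the divided difference must act on $V_{0,1}/D$ instead. Indeed, (6.2) then gives

$$
\frac{W_{1,1}}{D(s_1,s_2)}=\frac1{z_2-z_1}\Big[\frac{V_{0,1}(s_1)}{D(s_1,s_1)}-\frac{V_{0,1}(s_2)}{D(s_2,s_2)}\Big].
$$

This tests the sign and normalization of the open lines in (5.3).

The closed lines can be tested on the sphere. For three incoming tachyons at $b=\Lambda=1$, the tree sum is $2P\,(|P_{12}|+|P_{13}|+|P_{23}|-1)$. This is the known four-point amplitude [12], up to normalization of the root.

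## 7. Concluding remarks

1. In a basis where the $T_e$ are diagonal, $u^{\pm1}$ are shifts and (4.1) is a Jacobi operator. The bulk tachyons enter an off-diagonal coefficient, together with $\Lambda$. The boundary tachyons enter the diagonal coefficient, together with $z$. Formula (4.6) is the Born series for both perturbations.

2. Only one generator of the ring was needed, because the growth bound replaces the second equation. We have not used the dual recurrence of [7]. As printed, its contact term conserves momentum only for $b=1$.

3. We have treated the disc with gaussian matter. Higher topologies require further contact terms, and matter screening charges modify (3.3). We have also not carried out the long string limit of (6.2), which would allow a comparison with the numerical results of [11].

## Appendix A. Special functions and reflection amplitudes

The double sine function satisfies $S_b(x+b)=2\sin(\pi bx)\,S_b(x)$ and $S_b(x)S_b(Q-x)=1$. It is regular and non-zero for $0<\operatorname{Re}x<Q$. For large $|y|$, $|S_b(Q/2+x+iy)|\sim e^{\pi x|y|}$.

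The quantum dilogarithm is

$$
\Phi_b(t)=e^{i\pi t^2/2+i\pi(b^2+b^{-2})/24}\,S_b(Q/2+it).
$$

It obeys $\Phi_b(t-ib/2)=(1+e^{2\pi bt})\,\Phi_b(t+ib/2)$ and tends to $1$ as $\operatorname{Re}t\to-\infty$. On closed substrips of $|\operatorname{Im}t|<Q/2$,

$$
|\Phi_b(t)|\asymp(1+e^{2\pi\operatorname{Re}t})^{-\operatorname{Im}t}. \tag{A.1}
$$

The reflection amplitudes are defined by $e^{(Q/2-P)\phi}=d\;e^{(Q/2+P)\phi}$ on the boundary and by $e^{(Q-2P)\phi}=r\;e^{(Q+2P)\phi}$ in the bulk. They are [4,20]

$$
d(P)=\frac{\pi D_P}{P\,\Gamma(2bP)\,\Gamma(2P/b)},\qquad
r(P)=-\Lambda^{2P/b}\,\frac{\Gamma(1-2bP)\,\Gamma(1-2P/b)}{\Gamma(1+2bP)\,\Gamma(1+2P/b)} . \tag{A.2}
$$

The shift relation of $S_b$ gives

$$
D_P(s\pm ib,s_2)=-\frac{z(s\pm2iP)+z(s_2)}{\sin2\pi bP}\;D_{P-b/2}(s,s_2). \tag{A.3}
$$

We also need the hyperbolic Barnes lemma (see [15], Appendix B). With $\kappa=\alpha_1+\alpha_2+\beta_1+\beta_2$, it states

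$$
\int d\tau\;e^{\pi\kappa\tau}\prod_{i=1,2}S_b(\alpha_i+i\tau)\,S_b(\beta_i-i\tau)=e^{i\pi(\alpha_1\alpha_2-\beta_1\beta_2)}\,\frac{\prod_{i,j}S_b(\alpha_i+\beta_j)}{S_b(\kappa)} .
$$

For $N=1$ and $P<0$, formula (4.7) is

$$
\int dt\;e^{-4\pi Pt}\,\frac{f_{s_1}(t+ie/2)}{f_{s_2}(t-ie/2-ib)} .
$$

Set $\tau=-t-t_0$, and apply the lemma with

$$
\alpha_{1,2}=\tfrac14Q+\tfrac12P\pm\tfrac i2s_2,\qquad \beta_{1,2}=\tfrac14Q+\tfrac12P\pm\tfrac i2s_1 .
$$

The phases cancel, and the integral equals $D_P(s_1,s_2)$.

## Appendix B. The boundary terms

Assume first that $N\ge3$, in the domain (3.1) with $P>b/2$. Let $\sigma(\xi)$ be the scale used to fix the gauge. By (a),

$$
\Omega=Z\,\prod_{\xi<\xi'}|\xi-\xi'|^{-a_\xi-a_{\xi'}}\prod_\xi|y-\xi|^{a_\xi}. \tag{B.1}
$$

We integrate first over $y$, at fixed distinct $\xi$, and then over the $\xi$.

**The end points of the $y$ integral.** At $y\to x_1$ the normal component is $J_y-J_{x_1}$. For the first family in (2.5) its leading term cancels, and the remainder is $O(|y-x_1|^{a_1})$. For the second family $\Omega\propto|y-x_1|$, and the coefficient of the flux is $-C(1-a_1)/b^2=-2P_1C/b$.

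At $y\to-\infty$ the leading term of the OPE with the root gives $\mathcal G\sim|y|^{1-bE}$, while $\mathcal M\sim|y|^{bE}$. The flux through a level set of $|y-x_1|/\sigma$ then has coefficient

$$
\frac{1-2bE}{b^2}-2=\frac{2P-b}{b}.
$$

The term $-2$ comes from the motion of the origin and of the scale. The second family is suppressed by $|y|^{-b(2P-b)}$.

**Collisions of the $\xi$.** Cut off a group $I$ at $\rho_I/\sigma=\epsilon$, where $\rho_I$ is its size. The normal component involves only the $J_\xi$, so no derivative of $Z$ appears. The $y$ integral converges at infinity, since $\Omega=O(|y|)$ and the velocity of $\rho_I/\sigma$ is $O(|y|^{-3})$.

Divide the region of integration into hierarchies of nested clusters. Each cluster $I'$ has a size ratio $\tau$ relative to its parent and contributes $\tau^{\eta}\,d\tau/\tau$. The velocity of $\log\rho_I$ is at most a constant times $1/(\ell\ell')$. Here $\ell$ is the size of the smallest cluster containing both $I$ and $y$, and $\ell'$ is the distance from $y$ to the nearest $\xi$. Using (B.1) and the boundedness of $Z$, we find the following lower bounds on $\eta$.

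| Cluster $I'$ | $\eta$ |
|---|---|
| $k$ points in the bulk | $2(k-1)(1-a_{I'})$ |
| weight $k$ on the boundary, without $y$ | $(k-1)(1-a_{I'})$ |
| weight $k$, containing $y$ but not all of $I$ | $k-1-(k-2)a_{I'}$ |
| weight $k$, containing $y$ and $I$ | $(k-2)(1-a_{I'})$ |

Since $0<a_{I'}<1$, every exponent is positive except the last one at $k=2$. As $\epsilon\to0$, the flux therefore survives only when $y$ collides with $\{x_1,x_2\}$ or with one $w_j$. In particular, there are no contributions from corners.

On these two faces $Z$ tends to the functional integral with the merged operator. For $x_2-x_1=\rho$, put $y=x_1-\rho\tau$. The coefficient of the inward flux is

$$
\int_0^\infty d\tau\;\tau^{a_1-1}(1+\tau)^{a_2-1}=\frac{\Gamma(a_1)\,\Gamma(1-a_1-a_2)}{\Gamma(1-a_2)} .
$$

For $\operatorname{Im}w_j=\rho$, put $y=\operatorname{Re}w_j+\rho\tau$. The coefficient is

$$
2^{-2c_j}\int_{-\infty}^{\infty}d\tau\,(1+\tau^2)^{c_j-1}=\frac{\pi\,\Gamma(1-2c_j)}{\Gamma(1-c_j)^2} .
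$$

**The case $N=2$.** Take $P>b/2$, and define $\mathcal G$ by analytic continuation. The colliding group is now the whole configuration. Its Liouville charge equals that of the root, so $\mathcal G$ sits on a pole.

Lower the Liouville charge of the root by $\epsilon$. Equation (3.2) is unchanged. By the reflection relation, $\mathcal G$ is $d(P-b/2)/\epsilon$ times the free field correlator, up to finite terms. The flux across a level set of $\sigma$ is therefore

$$
\sigma^{-\epsilon(2P-b)}\;\frac{d(P-b/2)}{\epsilon}\;B+O(1),
$$

where $B$ is the appropriate one of the two integrals above. Its derivative in $\log\sigma$ adds $-(2P-b)\,d(P-b/2)\,B$ to the balance. This is the contact term of Section 3.2, with $U_{1,0}$ as defined in Section 2.2.

## Appendix C. Estimates for the Born series

Let $|\operatorname{Im}s|\le b$. The function $f_s$ is holomorphic and non-zero for $|\operatorname{Im}t+b/2|<1/2b$. Hence a function obtained from it by resolvents and by insertions of total charge $\varepsilon$ is holomorphic for

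$$
-\frac1{4b}<\operatorname{Im}t<\frac{e_0}2-\varepsilon .
$$

In Section 4.3 we always have $\varepsilon\le E+b/2$. So in the domain (3.1) these strips have a common part of width greater than $3b$.

**Behaviour at $+\infty$.** By (A.1), $|f_s(t)|\asymp e^{-2\pi(2\operatorname{Im}t+b)\operatorname{Re}t}$. The operators $T_e$ and $L$ preserve this behaviour. For $h\in u\mathcal F$, the ratio $uh/f_s(t-ib)$ grows more slowly than any exponential. The kernel in (4.3) is bounded to the left of $t$ and decays exponentially to the right. So $R_sh/f_s$ also grows more slowly than any exponential.

**Behaviour at $-\infty$.** Put $v=e^{2\pi t/b}$. If $uh=O(v^\nu)$ with $\nu>0$, then $R_sh=O(v^{\nu'})$ for every $\nu'<\min(\nu,1)$. If $\nu>1$, the limit (4.5) exists. The $r$-th insertion, together with the factor $u$ in (4.3), supplies $v^{\nu_r}$. In the domain (3.1),

$$
\sum_r\nu_r=1+b\big[(N-1)b-2P\big]>1 .
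$$

So (4.7) converges. The same count shows that $T_{e_1+b/2}\mathbf f_s$, at order $\lambda_1\cdots\lambda_l$, is $o(v)$ when $n=1$. It is therefore annihilated by $\Pi$.

**Injectivity.** Suppose $h\in\mathcal F$ and $(H+z(s))h=0$. Then $h/f_s$ has period $ib$. It is an entire function of $v$ that vanishes at $v=0$ and is $o(v)$ at infinity. Hence $h=0$.

**Growth in $s=s_1$.** Let $X_\pm=1+e^{2\pi\operatorname{Re}t\pm\pi\operatorname{Re}s}$. Then

$$
X_+X_-\ge1+e^{4\pi\operatorname{Re}t},\qquad \big|\log(X_+/X_-)\big|\le2\pi|\operatorname{Re}s| .
$$

By (A.1), a bulk insertion on the first segment contributes the ratio

$$
\left|\frac{u^2\,T_{2g}f_s(t)}{f_s(t-ib)}\right|\asymp\Big(\frac{e^{4\pi\operatorname{Re}t}}{X_+X_-}\Big)^{2g+b}\le\min\big(1,|v|^{2a(g)}\big).
$$

The bounds above for $\mathbf f_s/f_s$ are therefore uniform in $\operatorname{Re}s$. For $\operatorname{Im}t\ge-b/2$, (A.1) also gives

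$$
|f_s(t)|\le\text{const}\cdot e^{\pi b|\operatorname{Re}s|}\,\big(1+e^{4\pi\operatorname{Re}t}\big)^{-\operatorname{Im}t-b/2}.
$$

Since $P>0$, the last contour in (4.7) can be taken real. All earlier contours then lie above it, so this bound applies. The other factors do not depend on $s_1$, and (3.5) follows.
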